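\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Durations, spectrum and clusterization of telegraph signals with arbitrary correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The telegraph approximation of a turbulent signal is usually described by three exponents: $\alpha$ for the durations between switches, $\beta$ for the spectrum, and $\mu$ for the clusterization of the switches. We find all the relations among them, with no assumption on the correlations between durations. If scaling extends from the short durations to the integral scale, then $\beta=3-\alpha$ and $\mu=2-\alpha$, and the proposed correction $-\mu/2$ to $\beta$ is absent. If scaling reaches only one of these ends, the equalities become inequalities whose direction depends on the end, and every triple that they permit occurs. Behind these conclusions are sharp bounds on the spectrum for a prescribed duration law, and a characterization, at all scales and within a universal factor, of the three statistics that a signal can possess jointly.
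\end{abstract}

\maketitle

\section{Introduction}

We consider a stationary signal $T(t)$ that switches between 0 and 1. An example is the telegraph approximation of a temperature trace in turbulent convection, which records only whether the temperature is above its mean \cite{BNPS}. Let $p(\tau)$ be the density of the durations between switches, $E(\omega)$ the spectrum, and $N(r)$ the number of switches in a time window of length $r$. Over some range of scales one observes
\begin{equation}
p\sim\tau^{-\alpha},\quad E\sim\omega^{-\beta},\quad
M(r)\equiv\frac{\langle N^2\rangle}{\langle N\rangle^2}\sim r^{-\mu}.
\label{laws}
\end{equation}
The exponent $\mu$ is the clusterization exponent $\mu_2$ of Bershadskii, Niemela, Praskovsky and Sreenivasan \cite{BNPS}. They measured $\alpha\simeq1.37$, $\beta\simeq1.38$ and $\mu\simeq0.47$, which violate the classical relation $\beta=3-\alpha$. On dimensional grounds they proposed instead
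\begin{equation}
\beta=3-\alpha-\mu/2,
\label{bnps}
\end{equation}
and this formula has been taken up in atmospheric work \cite{atm}.

For independent durations, $\beta=3-\alpha$ is a result of renewal theory \cite{LT,HPF}. Heisel \cite{Heisel} simulated such signals, found both $\beta=3-\alpha$ and $\mu=2-\alpha$, and argued that the departures attributed to (\ref{bnps}) come from the finite extent of the power law. His is the closest earlier work. It leaves open whether correlations between durations, which are the natural source of additional clustering, can produce a correction. Correlations have been treated in particular models, where they can change the apparent exponents \cite{Jo}. Our goal is to settle the matter for all stationary signals.

The answer depends on two conditions, made precise in Sec.~V. Condition (I) says that the inner end of the scaling range reaches the short durations. Condition (O) says that its outer end reaches the integral scale. For $1<\alpha<2$, $1<\beta<2$ and $0<\mu<1$, the attainable exponents are exactly the following:
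\begin{subequations}\label{main}
\begin{align}
\text{under (I):}&\quad \beta\le3-\alpha,\quad \mu\le2-\alpha;\label{mI}\\
\text{under (O):}&\quad \beta\ge3-\alpha,\quad \mu\ge2-\alpha;\label{mO}\\
\text{under both:}&\quad \beta=3-\alpha,\quad \mu=2-\alpha.\label{mB}
\end{align}
\end{subequations}
With neither condition imposed, every triple is attainable. We derive this from two results that do not involve power laws (Secs.~III and IV).

\section{Three measures of a telegraph signal}

Let the switches occur at times $t_j$, at a finite mean rate $\lambda$, and let $\tau_j=t_j-t_{j-1}$. Constant realizations are excluded. Brackets denote the ordinary mean for functions of time, and the mean per switch (Palm mean) for quantities attached to switches. We use three standard facts \cite{DVJ}. The $\tau_j$ form a stationary sequence with $\langle\tau\rangle=1/\lambda$. The mean of a stationary function of time is $\lambda$ times the mean of its integral over one interval. Conversely, every stationary sequence of positive durations with finite mean defines a signal, once the state of one interval is fixed by a fair coin.

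Fix a scale $r>0$. We measure the durations by
\begin{equation}
A(r)=\langle\theta\rangle,\qquad \theta_j=\tanh(\tau_j/2r).
\end{equation}
Let $\nu$ be the two-sided spectral measure of $T-\langle T\rangle$, so that $d\nu=E\,d\omega$ where a density exists. We measure the spectrum by the high-pass variance $H$, normalized as follows:
\begin{equation}
H(r)=\int\frac{\omega^2r^2}{1+\omega^2r^2}\,d\nu,\qquad
B(r)=\frac{2H(r)}{\lambda r}.
\label{B}
\end{equation}
With $\sigma_j=\pm1$ the jump of $T$ at $t_j$, put
\[
Z_+=\sum_{t_j\le t}e^{-(t-t_j)/r},\qquad
Z_-=\sum_{t_j\le t}\sigma_je^{-(t-t_j)/r}.
\]
Here $Z_+$ counts the switches in an exponential window, and we measure clusterization by
\begin{equation}
C(r)=\frac{\lambda r}{2\langle Z_+^2\rangle}.
\label{C}
\end{equation}
Small $C$ means strong clustering, and $C=0$ is allowed.

The function $Z_-$ equals $T-P$, where $P$ is the exponential average of $T$ over the past. Hence $|Z_-|\le1$ and $\langle Z_-^2\rangle=H$. Let $d_k$ be the distance from a switch to the $k$th preceding one. At a switch, $Z_\pm^2$ jumps by $1+2\sum_{k\ge1}(\pm1)^ke^{-d_k/r}$, and each jump then decays at the rate $2/r$. So $\langle Z_\pm^2\rangle$ is $\lambda r/2$ times the mean jump, which gives
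\begin{gather}
B(r)=Q_-(1/r),\qquad 1/C(r)=Q_+(1/r),\nonumber\\
Q_\pm(s)=\Big\langle1+2\sum_{k\ge1}(\pm1)^ke^{-sd_k}\Big\rangle .
\label{Q}
\end{gather}
Note that $A$ and $Q_\pm$ are linear in the law of the sequence $\tau_j$.

The shape of the window is immaterial. Counting pairs of switches gives
\[
\langle N^2\rangle=\lambda r\Big\langle1+2\sum_{k\ge1}(1-d_k/r)_+\Big\rangle\le\lambda r/C .
\]
Also $Z_+\le\sum_{n\ge0}e^{-n}N_n$, where the $N_n$ are the counts in successive past windows. By the triangle inequality, $\langle Z_+^2\rangle\le(1-e^{-1})^{-2}\langle N^2\rangle\le3\langle N^2\rangle$. Therefore
\begin{equation}
\tfrac16\le\lambda r\,C(r)M(r)\le1 .
\label{CM}
\end{equation}

We shall need the classical case in which the durations are independent and are drawn alternately from two laws (see, e.g., Ref.~\cite{LPR}). We call this a \emph{regime}. For each law put $\phi=\langle e^{-s\tau}\rangle$ and $\vartheta=(1-\phi)/(1+\phi)$. Summing the geometric series in (\ref{Q}) gives $Q_\pm=(1\pm\phi_1)(1\pm\phi_2)/(1-\phi_1\phi_2)$, that is,
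\begin{equation}
Q_-=h(\vartheta_1,\vartheta_2)\equiv\frac{2\vartheta_1\vartheta_2}{\vartheta_1+\vartheta_2},
\qquad Q_+=\frac{2}{\vartheta_1+\vartheta_2}.
\label{alt}
\end{equation}

\section{Bounds for a given duration law}

Let $F$ be the distribution function of the durations, and let $\theta(\xi)=\tanh[F^{-1}(\xi)/2r]$ for $0<\xi<1$.

\medskip\noindent\textbf{Result 1.} \emph{For every signal and every $r$,}
\begin{gather}
\int_0^1h\big(\theta(\xi),\theta(1-\xi)\big)\,d\xi\le B\le A,\label{Bb}\\
\langle1/\theta\rangle^{-1}\le C\le A.\label{Cb}
\end{gather}
\emph{For every $F$ of finite mean, each of the first three bounds is attained at all $r$ simultaneously. The last is attained within a factor of 2.}
\medskip

The bound $B\le A$ is in essence the chessboard estimate of Giuliani, Lebowitz and Lieb \cite{GLL} for an exponential interaction. We obtain it, together with the lower bound, by the familiar device of Dirichlet--Neumann bracketing.

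Let $P^*$ be the exponential average of $T$ over the future, and let $U=(P+P^*)/2$. Then $U-r^2U''=T$. For a continuous function $u$, jointly stationary with $T$ and with bounded derivative, define
\[
\mathcal E[u]=\langle(T-u)^2+r^2u'^2\rangle .
\]
The spectral representation gives $\mathcal E[U]=H$. In the expansion of $\mathcal E[u]$ about $U$, the linear term is $2r^2\langle(U'(u-U))'\rangle$, which vanishes by stationarity. Thus $H$ is the minimum of $\mathcal E$.

On an interval of length $\tau$ with midpoint $m$, put
\[
v(t)=\frac{\cosh[(t-m)/r]}{\cosh(\tau/2r)} .
\]
Then $v=1$ at every switch, and the integral of $v^2+r^2v'^2$ over either half of the interval is $r\theta$. Hence
\begin{equation}
\langle v^2+r^2v'^2\rangle=2\lambda rA .
\label{v}
\end{equation}
The trial function defined by $T-u=(T-\frac12)v$ is continuous, since it equals $\frac12$ at every switch. It gives $H\le\lambda rA/2$, which is $B\le A$.

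For the lower bound, cut the time axis at all midpoints. On a half interval, consider functions $w$ with value $y$ at the switch. The integral of $w^2+r^2w'^2$ is least for $w=yv$, which solves $w=r^2w''$ with $w'(m)=0$, and its least value is $r\theta y^2$. The two one-sided values $y_0,y_1$ of $T-U$ at a switch differ by 1, so
\[
\theta_0y_0^2+\theta_1y_1^2\ge\frac{\theta_0\theta_1}{\theta_0+\theta_1}.
\]
Averaging over the switches, we obtain
\begin{equation}
B\ge\langle h(\theta_0,\theta_1)\rangle\ge\langle1/\theta\rangle^{-1}.
\label{adj}
\end{equation}
The last step is Jensen's inequality, since $1/h$ is the average of $1/\theta_0$ and $1/\theta_1$. Next,
\[
\langle h(\theta_0,\theta_1)\rangle=\int_0^1\!\!\int_0^1\frac{4xy}{(x+y)^3}
\Pr(\theta_0>x,\theta_1>y)\,dx\,dy .
\]
The joint probability is at least $[\Pr(\theta>x)+\Pr(\theta>y)-1]_+$, with equality for the pair $\theta(\xi),\theta(1-\xi)$ when $\xi$ is uniform. This is the Fr\'echet--Hoeffding argument \cite{CSS}, and it completes (\ref{Bb}).

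H\"older's inequality gives $\langle e^{-d_k/r}\rangle\le\langle e^{-k\tau/r}\rangle$. Summing over $k$ yields $Q_+\le\langle1/\theta\rangle$, the lower bound in (\ref{Cb}). For the upper bound we may assume that $Q_+$ is finite. The function $Y=\sum_je^{-|t-t_j|/r}$ is then square integrable, obeys $|rY'|\le Y$, and satisfies
\[
Y-r^2Y''=2r\sum_j\delta(t-t_j).
\]
Its mean value at a switch is $Q_+$. Multiply this equation by $Y$, or by $v$, and average:
\[
\langle Y^2+r^2Y'^2\rangle=2\lambda rQ_+,\qquad
\langle Yv+r^2Y'v'\rangle=2\lambda r .
\]
With (\ref{v}), the Cauchy--Schwarz inequality gives $Q_+A\ge1$, which is $C\le A$.

It remains to check sharpness. For a law concentrated at a single $\tau$, we have $\vartheta=\theta$. Draw $\xi$ once, and let all durations equal $F^{-1}(\xi)$. Then (\ref{alt}) and linearity give $B=A$ and $1/C=\langle1/\theta\rangle$. If the durations instead alternate between $F^{-1}(\xi)$ and $F^{-1}(1-\xi)$, they give the lower bound in (\ref{Bb}). Finally, for independent durations with law $F$, Eq.~(\ref{alt}) gives $B=C=\vartheta$. Since $\theta\le1-e^{-\tau/r}$,
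\begin{equation}
B_{\rm ind}=C_{\rm ind}\ge(1-\phi)/2\ge A/2 .
\label{ind}
\end{equation}
This proves Result 1. It also shows that $B\le2B_{\rm ind}$: no arrangement of the durations can more than double the high-pass variance of the shuffled signal, at any scale.

\section{Absence of further constraints}

Call a function $g:(0,\infty)\to(0,1]$ \emph{admissible} if it is nonincreasing, $g(0+)=1$, and $rg(r)$ is nondecreasing and bounded.

\medskip\noindent\textbf{Result 2.} \emph{For every signal with finite $\langle N^2\rangle$, the functions $A,B,C$ are admissible, and $B,C\le A$. Conversely, let $g_A,g_B,g_C$ be any admissible functions with $g_B,g_C\le g_A$. Then there is a signal for which $A/g_A$, $B/g_B$ and $C/g_C$ lie between $1/16$ and $16$ at all $r$. If this is required only for $r\le L$, with $L$ finite, the signal can be taken ergodic.}
\medskip

The admissibility of $A$ follows from the concavity of $\tanh$ and from $rA\le\langle\tau\rangle/2$. The latter also bounds $rB$ and $rC$. Both $B$ and $C$ tend to 1 as $r\to0$, by dominated convergence in (\ref{Q}). Equation (\ref{Q}) shows that $C$ is nonincreasing, and (\ref{B}) shows that $rB$ is nondecreasing. For $r'>r$, the quantity $Z_+/r'$ at scale $r'$ is a weighted time average of $Z_+/r$ at scale $r$. Its mean square is thus no larger, and $rC$ is nondecreasing by (\ref{C}). Lastly, $T-P$ and $T-P^*$ have the same sign, so $|rU'|=|P^*-P|/2\le|T-U|$. Differentiating (\ref{B}), we get
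\[
r\,dH/dr=2r^2\langle U'^2\rangle\le\mathcal E[U]=H ,
\]
so $B$ is nonincreasing.

For the converse, we first attach a duration law to each admissible $g$. Let $\psi$ be the least concave majorant of $rg(r)$. For each $r$, the affine function $r'\mapsto(r+r')g(r)$ lies above $r'g(r')$, so $rg\le\psi\le2rg$. Also $\psi$ is bounded, $\psi\le r$ and $\psi'(0+)=1$. Hence $\Pr(\tau>r)=\psi'(r+)$ defines a law of positive durations with finite mean, and $\langle\min(1,\tau/r)\rangle=\psi/r$. We have $1-e^{-x}\ge\frac12\min(1,x)$, and $\vartheta\le\langle\theta\rangle$ by Jensen's inequality. At $s=1/r$ these give
\begin{equation}
g/4\le\vartheta\le\langle\theta\rangle\le2g .
\label{law}
\end{equation}

The function $g_D=\min(g_B,g_C)$ is admissible too. Let the first regime alternate the laws of $g_A$ and $g_B$, and the second those of $g_C$ and $g_D$. Mix the two duration sequences with equal weights. By (\ref{alt}),
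\begin{align}
B&=\tfrac12\big[h(\vartheta_A,\vartheta_B)+h(\vartheta_C,\vartheta_D)\big],\nonumber\\
1/C&=(\vartheta_A+\vartheta_B)^{-1}+(\vartheta_C+\vartheta_D)^{-1},
\label{mix}
\end{align}
while $A$ is the average of the four values of $\langle\theta\rangle$. The function $h$ lies between the smaller of its arguments and twice that value. So (\ref{law}) gives
\[
\frac1{16}\le\frac A{g_A}\le2,\qquad
\frac18\le\frac B{g_B}\le4,\qquad
\frac18\le\frac C{g_C}\le4 .
\]

To make the signal ergodic, let the regime change occasionally. After each duration, pass to the partner law with probability $1-\epsilon$. With probability $\epsilon$, draw one of the four laws afresh according to the mixture weights. The current law and the state of $T$ form a finite irreducible Markov chain, so the signal is ergodic. The law of a single duration is unchanged. Let $\rho$ be the largest of the four values of $|\phi(s)|$. A fresh draw occurs within $k$ steps with probability at most $k\epsilon$, so $\langle e^{-sd_k}\rangle$ changes by at most $2k\epsilon\rho^k$. Thus
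\begin{equation}
|Q_\pm^{(\epsilon)}(s)-Q_\pm^{(0)}(s)|\le\frac{4\epsilon\rho}{(1-\rho)^2}.
\label{eps}
\end{equation}
For $s\ge1/L$, $\rho$ is bounded away from 1 and $Q^{(0)}_\pm$ away from 0. A small enough $\epsilon$ completes the proof.

\section{Relations among the exponents}

Consider a family of signals with scaling ranges $\eta\le r\le L$, where $R=L/\eta\to\infty$. The symbols $\lesssim$ and $\asymp$ denote bounds with constants independent of the scale and of $R$. We say that the family has exponents $(\alpha,\beta,\mu)$ if, throughout the range,
\begin{gather}
A(r)\asymp A(\eta)(r/\eta)^{1-\alpha},\quad
B(r)\asymp B(\eta)(r/\eta)^{\beta-2},\nonumber\\
M(r)\asymp M(\eta)(r/\eta)^{-\mu}.
\label{scal}
\end{gather}
By (\ref{CM}), the last law is equivalent to $C$ scaling as $r^{\mu-1}$.

This is the integrated form of (\ref{laws}). Suppose that $p\asymp k\tau^{-\alpha}$ on $[\eta,L]$, and that the durations outside the range do not mask this law, in the sense that
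\[
\langle\tau\,1_{\tau<\eta}\rangle\lesssim k\eta^{2-\alpha},\qquad
\Pr(\tau>L)\lesssim kL^{1-\alpha}.
\]
Splitting the mean at $\tau=r$ then gives $A\asymp kr^{1-\alpha}$. In the same way, $H\asymp k'r^{\beta-1}$ if $E\asymp k'\omega^{-\beta}$ on $[1/L,1/\eta]$ and
\[
\int_{|\omega|>1/\eta}\!d\nu\lesssim k'\eta^{\beta-1},\qquad
\int_{|\omega|<1/L}\!\omega^2d\nu\lesssim k'L^{\beta-3}.
\]

The two conditions of the Introduction are
\[
\text{(I)}\ \ \eta\langle1/\tau\rangle\lesssim1,\qquad
\text{(O)}\ \ H(L)\gtrsim1,\ \ M(L)\lesssim1 .
\]
The first holds, for instance, if no duration is shorter than $\eta$. The second says that a finite share of the variance lies at frequencies of order $1/L$ or higher, and that the count over a time $L$ fluctuates by no more than the order of its mean.

\medskip\noindent\textbf{Result 3.} \emph{Let $\alpha,\beta\in(1,2)$ and $\mu\in(0,1)$. A family with these exponents that satisfies (I), (O), or both exists if and only if the corresponding line of (\ref{main}) holds. With neither condition imposed, a family always exists. The signals can be taken ergodic, with all three laws (\ref{laws}) holding pointwise, up to constant factors, over the whole range. In cases (\ref{mI}) and (\ref{mB}), the duration density can be prescribed in advance as any $p\asymp\eta^{\alpha-1}\tau^{-\alpha}$ supported on $[\eta,L]$.}
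\medskip

Necessity comes with explicit finite-range errors. For a single signal with finite $\langle N^2\rangle$, let $1-\hat\alpha$, $\hat\beta-2$ and $\hat\mu-1$ be the slopes of the chords of $A$, $B$ and $C$ from $\eta$ to $L$ on logarithmic axes. Then
\[
R^{\hat\alpha+\hat\beta-3}=\frac{(B/A)(L)}{(B/A)(\eta)},\qquad
R^{\hat\alpha+\hat\mu-2}=\frac{(C/A)(L)}{(C/A)(\eta)} .
\]
By Result 1, the ratios $B/A$ and $C/A$ never exceed 1. At $r=\eta$ both are at least $(1+2\eta\langle1/\tau\rangle)^{-1}$. This follows from (\ref{Cb}), (\ref{adj}), $A\le1$ and $\coth x\le1+1/x$. At $r=L$ we have $A\le1/(2\lambda L)$, so (\ref{B}) and (\ref{CM}) give $B/A\ge4H(L)$ and $C/A\ge1/[3M(L)]$. Consequently
\begin{align}
4H(L)&\le R^{\hat\alpha+\hat\beta-3}\le1+2\eta\langle1/\tau\rangle,\label{fB}\\
\frac1{3M(L)}&\le R^{\hat\alpha+\hat\mu-2}\le1+2\eta\langle1/\tau\rangle.\label{fC}
\end{align}
Under (\ref{scal}), the chord exponents differ from $\alpha,\beta,\mu$ by $O(1/\ln R)$. Letting $R\to\infty$ proves the necessity of all three lines of (\ref{main}).

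For sufficiency, take $R\ge4$ and the pure powers
\[
g_A\propto r^{1-\alpha},\qquad g_B\propto r^{\beta-2},\qquad g_C\propto r^{\mu-1}
\]
on $[\eta,L]$. In cases (\ref{mI}) and (\ref{mB}), let all three equal 1 at $\eta$. In case (\ref{mO}), let all three equal $1/R$ at $L$. In the unrestricted case, let $g_A(\eta)=1$ and $g_B(\eta)=g_C(\eta)=1/R$. In every case $g_B,g_C\le g_A\le1$ on the range. Put $g_D=\min(g_B,g_C)$ as before.

Say that a law is of \emph{type} $g$ if it has no mass above $L$, has density $\asymp g(\tau)/\tau$ on $[\eta,L]$, and obeys $\langle\tau1_{\tau<\eta}\rangle\lesssim\eta g(\eta)$. Such laws exist. When $g(\eta)=1$ we normalize $g/\tau$ on $[\eta,L]$. Otherwise we take a small fixed multiple of $g/\tau$ and put the remaining mass at $\eta g(\eta)/2$. The logarithmic slopes of our four functions stay in a fixed compact subset of $(-1,0)$. Integration therefore gives
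\begin{equation}
\langle\min(1,\tau/r)\rangle\asymp g(r),\qquad\eta\le r\le L .
\label{type}
\end{equation}

Form the two regimes of Sec.~IV from laws of these four types, with any fixed positive weights. Then $p\asymp g_A/\tau$ on the range. Equations (\ref{mix}) and (\ref{type}) give $A\asymp g_A$, $B\asymp g_B$ and $C\asymp g_C$, so (\ref{scal}) holds. In cases (\ref{mI}) and (\ref{mB}) no duration is below $\eta$, so (I) holds. In cases (\ref{mO}) and (\ref{mB}) the three functions agree at $L$, and $1/\lambda\asymp Lg_A(L)$ by (\ref{type}). Hence $H(L)\asymp1$ and $M(L)\asymp1$, so (O) holds.

We now verify the pointwise law for the spectrum. Take $s=i/r$ with $\eta\le r\le L$, and a law of type $g$. First,
\[
|1-\phi|\le\langle\min(2,\tau/r)\rangle\lesssim g(r).
\]
Second, with $\tau'$ an independent copy of $\tau$,
\[
1-|\phi|^2=\langle1-\cos[(\tau-\tau')/r]\rangle\gtrsim g(r).
\]
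To see this, restrict $\tau$ to one of $[r/2,r]$ and $[r,2r]$ that lies in the range. The density there is $\asymp g(r)/r$, and the integral of $1-\cos[(\tau-\tau')/r]$ is at least $(\frac12-2\sin\frac14)r>0$ for every $\tau'$. Third, $|1+\phi|\gtrsim1$. This is clear if $|1-\phi|\le1$. Otherwise the first estimate gives $g\gtrsim1$, and the second gives $|1+\phi|\ge1-|\phi|\gtrsim1$.

Since ${\rm Re}\,\vartheta=(1-|\phi|^2)/|1+\phi|^2$, these three estimates show that ${\rm Re}\,\vartheta\asymp|\vartheta|\asymp g$. The property ${\rm Re}\,z\asymp|z|$ is preserved by sums and reciprocals. Hence ${\rm Re}\,h(\vartheta_1,\vartheta_2)\asymp\min(g_1,g_2)$, and for the mixture
\[
{\rm Re}\,Q_-(i/r)\asymp g_B(r).
\]
We have $\rho<1$ on this segment of the imaginary axis. By (\ref{eps}), all the estimates persist for the ergodic signal if $\epsilon$ is small enough, depending on $R$. The function $Q_-$ is also continuous up to the segment.

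Equations (\ref{B}) and (\ref{Q}) read
\[
\int\frac{s\,\omega^2}{s^2+\omega^2}\,d\nu=\frac\lambda2\,Q_-(s),
\]
and this extends analytically to ${\rm Re}\,s>0$. The real part of the left side is $\pi$ times the Poisson integral of $\omega^2\nu$. Passing to the boundary, we find that $\nu$ has the density
\begin{equation}
E(\omega)=\frac{\lambda\,{\rm Re}\,Q_-(i\omega)}{2\pi\omega^2}
\asymp\frac{\lambda\,g_B(1/\omega)}{\omega^2}\propto\omega^{-\beta}
\end{equation}
for $1/L<\omega<1/\eta$, as required.

Finally, let $p$ be prescribed, in case (\ref{mI}) or (\ref{mB}). The average $p_2$ of the two densities of the second regime obeys $p_2\lesssim p$. Give that regime a fixed weight $w$ so small that $wp_2\le p/2$. The first regime must then have the average density $p_1=(p-wp_2)/(1-w)\asymp p$. Put
\[
f(\tau)=\min\{\tfrac34,\,K(\eta/\tau)^{3-\alpha-\beta}\},
\]
and choose $K$ so that $\int p_1f=\frac12$. This is possible with $K\asymp1$. Indeed, the integral is at most $K$, while two thirds of the mass of $p_1$ lies below a fixed multiple of $\eta$. The densities $2p_1(1-f)$ and $2p_1f$ are of types $g_A$ and $g_B$, and their average is $p_1$. Using them in the first regime reproduces $p$ exactly. This completes the proof of Result 3.

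\section{Summary and discussion}

Up to a universal factor, the duration law constrains the spectrum and the clusterization only through $B\le A$ and $C\le A$, apart from monotonicity and normalization. The relations (\ref{main}) record at which end of the scaling range these two inequalities are saturated. When both ends are reached, the relations known for independent durations hold for all correlations, and (\ref{bnps}) is in error by $(2-\alpha)/2$. Under (O) alone, any correction to $\beta=3-\alpha$ has the sign opposite to that in (\ref{bnps}). Under (I) alone, $\beta$ and $\mu$ can be changed independently by reordering the same durations, so (\ref{bnps}) is one line within a rectangle of possibilities.

The convection data of Ref.~\cite{BNPS} give $\alpha+\beta-3\simeq-0.25$ and $\alpha+\mu-2\simeq-0.16$. Both signs are those of (\ref{mI}). These values cannot describe an asymptotically long range that reaches the integral scale. If they are read as chord exponents, (\ref{fB}) requires $4H(L)\le R^{-0.25}$. Over two decades this is a deficit of only about a factor of three. Moreover, the slope of $A$ over a short range can differ from the fitted slope of $p$, which is the kind of effect identified by Heisel \cite{Heisel}. So our results do not conflict with the measurements. They show that the numerical agreement with (\ref{bnps}) does not reflect a general law.

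The bounds (\ref{Bb}), (\ref{Cb}), (\ref{fB}) and (\ref{fC}) involve no fitted constants. A comparison of $B$ and $C$ with their shuffled values (\ref{ind}) isolates the effect of the order of the durations, scale by scale. We have not carried out this comparison on experimental records, nor have we treated the amplitude intermittency of the original temperature signal.

\begin{thebibliography}{99}

\bibitem{BNPS} A. Bershadskii, J. J. Niemela, A. Praskovsky and K. R. Sreenivasan, Phys. Rev. E {\bf 69}, 056314 (2004); arXiv:nlin/0401044.

\bibitem{atm} D. Cava and G. G. Katul, Boundary-Layer Meteorol. {\bf 130}, 307 (2009); D. Cava, G. G. Katul, A. Molini and C. Elefante, J. Geophys. Res. {\bf 117}, D01104 (2012).

\bibitem{LT} S. B. Lowen and M. C. Teich, Phys. Rev. E {\bf 47}, 992 (1993).

\bibitem{HPF} J. Herault, F. P\'etr\'elis and S. Fauve, \emph{$1/f$ noise in turbulent flows}, arXiv:1605.09666.

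\bibitem{Heisel} M. Heisel, Phys. Rev. Fluids {\bf 7}, 014604 (2022); arXiv:2108.12059.

\bibitem{Jo} H.-H. Jo, Phys. Rev. E {\bf 100}, 012306 (2019); H.-H. Jo, T. Birhanu and N. Masuda, arXiv:2404.17093.

\bibitem{DVJ} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol.~II (Springer, New York, 2008), Ch.~13.

\bibitem{LPR} G. Lindgren, K. Podg\'orski and I. Rychlik, \emph{Effective computations of joint excursion times for stationary Gaussian processes}, arXiv:2007.14220, Sec.~2.2.2.

\bibitem{GLL} A. Giuliani, J. L. Lebowitz and E. H. Lieb, Commun. Math. Phys. {\bf 286}, 163 (2009); arXiv:0712.2330.

\bibitem{CSS} S. Cambanis, G. Simons and W. Stout, Z. Wahrsch. Verw. Gebiete {\bf 36}, 285 (1976).

\end{thebibliography}

\end{document}
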